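\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nk}[1]{\|#1\|_{1,k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Helmholtz equation in trapping random media:\\
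well-posedness and sharp a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\nabla\cdot(A\nabla u)+k^2nu=-f$ with random $A$ and $n$ outside an arbitrary compact obstacle in $\R^d$, $d=2,3$. Every realisation is allowed to trap rays. We assume that the coefficients depend monotonically on one continuously distributed parameter in a region outside which the problem is nontrapping; this covers nondegenerate series expansions and lognormal fields of any amplitude. We prove three tail bounds, with the optimal powers $k^{d-1}$, $k^{(d-1)/2}$, and $k^{d/2-1}$, and a $k$-uniform mean-square bound for a plane wave with random direction. For sources in the random region, we show that the $k$-uniform mean-square bound of Pembery and Spence holds if and only if the worst-case solution operator is $O(k)$. The same argument bounds the cut-off resolvent of any fixed medium by $k^{d-1}\log^2k$ for most $k$. The exponent $d-1$ is optimal, and improves the previous exponents $5d/2$ and $2d$.
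\end{abstract}

\section{Introduction}
The aim of this paper is to remove the nontrapping hypothesis from the theory of the stochastic Helmholtz equation
\begin{equation}\label{eq:pde}
\nabla\cdot(A(\omega)\nabla u(\omega))+k^2n(\omega)u(\omega)=-f(\omega),
\end{equation}
and to find the optimal dependence of the resulting bounds on the wavenumber $k$. The equation is posed outside a sound-soft obstacle, with the Sommerfeld radiation condition, and $A=I$, $n=1$, $f=0$ outside a ball.

\paragraph{Motivation}
Error analysis in uncertainty quantification (UQ) starts from a priori bounds. For \eqref{eq:pde}, the available $k$-explicit bounds require almost every realisation to be nontrapping. This rules out cavities, and it rules out typical random fields of large amplitude or short correlation length. Trapping can make the solution operator exponentially large in $k$. Such growth is rarely seen in computations \cite{GKNSS}, and one would like to know exactly how rare it is.

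\paragraph{Related previous work}
Pembery and Spence \cite[Theorem 1.8]{PS} consider a star-shaped obstacle and Lipschitz coefficients with
\begin{equation}\label{eq:NT}
A-(x\cdot\nabla)A\ge\mu_1>0,\qquad n+x\cdot\nabla n\ge\mu_2>0,
\end{equation}
where $1/\mu_1,1/\mu_2\in L^2(\Omega)$ are independent of $f$. They prove that three formulations of \eqref{eq:pde} are equivalent and well-posed, and that
\begin{equation}\label{eq:PS}
\EE\big(\|\nabla u\|_{L^2}^2+k^2\|u\|_{L^2}^2\big)\le C\,\EE\|f\|_{L^2}^2\qquad\text{for all }k\ge k_0 .
\end{equation}
They leave open even the existence of a square-integrable solution for general coefficients \cite[Remark 1.1]{PS}. The bounds of \cite{GSW} extend their argument to all sufficiently smooth nontrapping media. The analyses in \cite{GKS,GKNSS} also assume nontrapping.

Under trapping, the closest results concern a fixed medium and most wavenumbers. Outside a set of $k$ of arbitrarily small measure, Lafontaine, Spence, and Wunsch \cite{LSW} bound the $L^2\to L^2$ cut-off resolvent by $k^{5d/2+\eps}$, and they leave the sharp exponent open. For Dirichlet obstacles, Chandler-Wilde and Sadeghi improve this to $k^{2d+\eps}$; see \cite[\S2.1]{CS}.

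\paragraph{The contributions of this paper}
We prove well-posedness with no geometric hypothesis (Theorem \ref{thm:wp}). We then determine when \eqref{eq:PS} survives trapping (Theorem \ref{thm:ms}) and prove the bounds that hold under arbitrarily strong trapping (Theorems \ref{thm:tail} and \ref{thm:pw}). We also obtain the sharp exponent for most wavenumbers (Theorem \ref{thm:k}). The matching examples are in Theorem \ref{thm:sharp}.

The bounds cannot be obtained by integrating a worst-case estimate over $\Omega$. We instead make one random parameter complex, which turns the medium into an absorbing one. The absorbing problem is easy to estimate, and positivity of a harmonic function converts that estimate into an average over real parameters. The sharp powers of $k$ come from the fact that $O(k^d)$ linear functionals control the solution.

\subsection{Statement of main results}

\paragraph{Notation and basic definitions}
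Fix $d\in\{2,3\}$ and $R,k_0>0$, and let $k\ge k_0$. Let $B_R$ be the ball of radius $R$ about the origin, and $\Gamma_R=\partial B_R$. The obstacle $\cO\subset B_R$ is compact, possibly empty, and $D_+=\R^d\setminus\cO$ is connected. Put $D_R=B_R\setminus\cO$. Let $X$ be the closure in $H^1(B_R)$ of the smooth functions vanishing near $\cO$, with norm
\[
\Nk v^2=\|\nabla v\|^2+k^2\|v\|^2 .
\]
Unlabelled norms of functions are $L^2$ norms. For a Lipschitz obstacle, $X$ is the space $H^1_{0,D}(D_R)$ of \cite{PS}. The antidual $X^*$ has norm $\|\cdot\|_*$, and $\|g\|_*\le\|g\|/k$ for $g\in L^2(D_R)$.

The outgoing Dirichlet-to-Neumann map $T$ on $\Gamma_R$ satisfies
\begin{equation}\label{eq:T}
\Re\langle Tv,v\rangle\le0\le\Im\langle Tv,v\rangle,\qquad
|\langle Tv,w\rangle|\le C(R,k_0)\Nk v\Nk w
\end{equation}
for $v,w\in H^1(B_R)$ \cite[Lemma 3.3]{MS}. Define $\cA:X\to X^*$ by
\[
(\cA v)(w)=a(v,w)=\int_{D_R}\big(A\nabla v\cdot\nabla\bar w-k^2nv\bar w\big)-\langle Tv,w\rangle .
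\]
The solution operator $S:L^2(D_R)\to X$ is the restriction of $\cA^{-1}$. If $\cA$ is not invertible, the norms of $S$ and of solutions are taken to be $+\infty$. On a complete probability space $(\Omega,\mathcal F,\PP)$, the worst-case norm is
\[
M=M(k)=\esssup_{\omega\in\Omega}\|S(\omega)\| .
\]
All our hypotheses are quantified by one number $\Lambda\ge\max\{2,2/R\}$. We write $a\lesssim b$ if $a\le C\Lambda^mb$, where $C$ and $m$ depend only on $d$, $R$, and $k_0$. In particular, these constants do not depend on $k$ or on the obstacle.

\paragraph{Variational formulations}
The following problems are those of \cite{PS}.
\begin{problem}\label{p1}
Find a measurable $u:\Omega\to X$ with $\cA u=f$ almost surely.
\end{problem}
\begin{problem}\label{p2}
Find $u\in L^2(\Omega;X)$ with $\cA u=f$ almost surely.
\end{problem}
\begin{problem}\label{p3}
Find $u\in L^2(\Omega;X)$ with $\EE\,a(u,v)=\EE\int f\bar v$ for all $v\in L^2(\Omega;X)$.
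\end{problem}

\begin{condition}[Bounded coefficients]\label{c1}
The real symmetric matrix $A$ and the real function $n$ are strongly measurable maps into $L^\infty(D_R)$, and $\Lambda^{-1}\le A,n\le\Lambda$ almost surely.
\end{condition}

\begin{theorem}[Well-posedness]\label{thm:wp}
Assume Condition \ref{c1}. If $d=3$, assume also that $A$, extended by $I$, is almost surely locally Lipschitz on $D_+$ with $|\nabla A|\le\Lambda$. Then $M(k)<\infty$. For every $f\in L^2(\Omega;L^2(D_R))$, Problems \ref{p1}--\ref{p3} are equivalent and have a unique solution.
\end{theorem}

The $k$-explicit bounds need the medium to be random where it traps. Let $U_0\subset D_R$ be a deterministic open set, and put $U_j=\{x\in D_R:\dist(x,U_0)<j/\Lambda\}$ for $j=1,2$. The model for the next condition is $n=n'+Y\psi$, where $Y$ is independent of $(A,n')$, $\psi\ge0$, and $\psi$ is bounded below on $U_2$.

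\begin{condition}[One monotone random parameter]\label{c2}
There are a $\sigma$-algebra $\cG\subset\mathcal F$, a random variable $Y\in(-1,1)$, and coefficients $(A_z,n_z)$, $z\in\C$, $|z|<2$, with $(A,n)=(A_Y,n_Y)$ and the following properties.
\begin{enumerate}
\item[(i)] The conditional law of $Y$ given $\cG$ has a density bounded by a $\cG$-measurable random variable $\rho$, and $\EE\rho\le\Lambda$.
\item[(ii)] The pair $(A_z,n_z)$ is strongly $\cG$-measurable for each $z$, holomorphic in $z$ with values in $L^\infty$, and real for real $z$. Moreover $A_z^T=A_z$, $|A_z|,|n_z|\le\Lambda$, and $\Re A_z,\Re n_z\ge\Lambda^{-1}$.
\item[(iii)] For $\Im z>0$ we have $\Im A_z\le0\le\Im n_z$. One of the following holds for all such $z$:
\[
\text{(n)}\quad \Im n_z\ge\Lambda^{-1}\Im z\ \text{ on }U_2;\qquad\qquad
\text{(A)}\quad -\Im A_z\ge\Lambda^{-1}\Im z\ \text{ on }U_2 .
\]
\item[(iv)] Either the collar $\{R-\Lambda^{-1}<|x|<R\}$ is disjoint from $\cO\cup U_2$ and $(A_z,n_z)=(I,1)$ there, or $\Gamma_R\subset\overline{U_0}$ and (n) holds.
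\end{enumerate}
\end{condition}

\begin{condition}[No trapping outside the random region]\label{c3}
Almost surely,
\begin{equation}\label{eq:c3}
\Nk v\le\Lambda k\|\cA v\|_*\qquad\text{for all $v\in X$ that vanish on $U_0$.}
\end{equation}
\end{condition}

Condition \ref{c3} is vacuous if $U_0=D_R$. For a nontrapping medium, \eqref{eq:c3} holds for all $v\in X$; see \eqref{eq:inv}. Section \ref{sec:ex} verifies the three conditions for standard random fields around an arbitrary obstacle. The requirement below that $f$ be $\cG$-measurable plays the role of the independence assumption in \cite{PS}; deterministic sources always satisfy it.

\begin{theorem}[Sharp mean-square bound]\label{thm:ms}
Assume Conditions \ref{c1}, \ref{c2}, and \ref{c3}, and let $u=Sf$.
\begin{enumerate}
\item[(a)] If $M<\infty$ and $f$ is $\cG$-measurable, then $\EE\Nk u^2\lesssim(1+M)\,\EE(\rho\|f\|^2)$. If $f$ also vanishes outside $U_1$, then
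\[
\EE\Nk u^2\lesssim\frac{1+M}{k}\,\EE\big(\rho\|f\|^2\big).
\]
\item[(b)] Suppose that the conditional density of $Y$ is at least $\Lambda^{-1}$ on $(-1,1)$. There is $M_0\lesssim1$ such that, whenever $M_0\le M'<M$, some nonzero $\cG$-measurable $f\in L^2(\Omega;L^2(U_1))$ satisfies $\EE\Nk u^2\gtrsim(M'/k)\,\EE\|f\|^2$.
\end{enumerate}
\end{theorem}

Suppose that $\Lambda$ is independent of $k$ and the density lies in $[\Lambda^{-1},\Lambda]$. Then \emph{\eqref{eq:PS} holds for all $\cG$-measurable sources in $U_1$ if and only if $M(k)=O(k)$.} Nontrapping media have $M=O(1)$, and for them (a) improves \eqref{eq:PS} by a factor $k^{-1}$. The next two results need no bound on $M$, except in \eqref{eq:pw2}.

\begin{theorem}[Tail bounds under arbitrary trapping]\label{thm:tail}
Assume Conditions \ref{c1}, \ref{c2}, and \ref{c3}. Then $\cA$ is almost surely invertible, so Problem \ref{p1} has the unique solution $u=Sf$ for every measurable $f$. For all $t>0$,
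\begin{align}
\PP\big(\|S\|>t\big)&\lesssim k^{d-1}/t,\label{eq:t1}\\
\PP\big(\Nk u>t\|f\|\big)&\lesssim k^{(d-1)/2}/t&&\text{if $f$ is $\cG$-measurable},\label{eq:t2}\\
\PP\big(\Nk u>t\|f\|\big)&\lesssim k^{d/2-1}/t&&\text{if, in addition, $f$ vanishes outside $U_1$}.\label{eq:t3}
\end{align}
\end{theorem}

Integrating in $t$ bounds all moments of order $p<1$. For example, if $d=2$ and $f\in L^2(U_1)$ is deterministic, then $\EE\Nk u^p\lesssim(1-p)^{-1}\|f\|^p$. This is the $k$-dependence of the nontrapping bound.

For a unit vector $\theta$, let $e_\theta(x)=e^{\ri k\theta\cdot x}$. The corresponding total field $u_\theta\in X$ solves
\[
\cA u_\theta=F_\theta,\qquad F_\theta(w)=\langle\partial_re_\theta-Te_\theta,w\rangle .
\]

\begin{theorem}[Mean-square bounds for plane waves]\label{thm:pw}
Under Conditions \ref{c1}, \ref{c2}, and \ref{c3},
\begin{align}
\EE\int_{\mathbb S^{d-1}}\Nk{u_\theta}^2\,d\theta&\lesssim k^2,\label{eq:pw1}\\
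\EE\sup_\theta\Nk{u_\theta}^2&\lesssim k^2\big(k+\log(1+M)\big)^{d-1}.\label{eq:pw2}
\end{align}
\end{theorem}

Since $\Nk{e_\theta}^2=2k^2|B_R|$, the bound \eqref{eq:pw1} says that the mean energy is at most a constant times its value in free space. It holds for each fixed $\theta$ if the obstacle and the law of the medium are rotation invariant. The bound \eqref{eq:pw2} is polynomial even when $M$ grows exponentially, which is the worst behaviour for a fixed smooth medium \cite{Bu}.

If we average over $k$, then Conditions \ref{c2} and \ref{c3} are not needed.

\begin{theorem}[Arbitrary media and most wavenumbers]\label{thm:k}
Let $A,n,f$ be deterministic and independent of $k$, with $\Lambda^{-1}\le A,n\le\Lambda$. For $K\ge k_0$ and $t>0$,
\begin{gather*}
\big|\{k\in[K,2K]:\|S\|>t\}\big|\lesssim K^d/t,\qquad
\big|\{k\in[K,2K]:\Nk{Sf}>t\|f\|\}\big|\lesssim K^{d/2}/t,\\
\int_K^{2K}\!\int_{\mathbb S^{d-1}}\Nk{u_\theta}^2\,d\theta\,dk\lesssim K^3 .
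\end{gather*}
For every $\delta>0$ there is a set $J$ with $|J|\le\delta$ such that
\begin{equation}\label{eq:most}
\|S\|_{L^2\to L^2}\lesssim\delta^{-1}k^{d-1}\log^2(2+k)\qquad\text{for all }k\in[k_0,\infty)\setminus J .
\end{equation}
\end{theorem}

By Fubini's theorem, the first three bounds also hold in expectation for every random medium satisfying Condition \ref{c1}.

\begin{theorem}[Sharpness]\label{thm:sharp}
In each of the following examples, Conditions \ref{c1}, \ref{c2}, and \ref{c3} hold, $k$ is large, and $\Lambda$ and $c>0$ are independent of $k$.
\begin{enumerate}
\item[(a)] There are a smooth $k$-independent random medium with $\cO=\emptyset$, and deterministic $f_k\in L^2(U_1)$ with $\|f_k\|=1$, such that
\begin{align*}
\PP(\|S\|>t)&\ge ck^{d-1}/t&&\text{for }k^{d-1}\le t\le e^{ck},\\
\PP(\Nk{Sf_k}>t)&\ge ck^{d/2-1}/t&&\text{for }k^{d/2-1}\le t\le e^{ck}.
\end{align*}
For one realisation, $\{k:\|S\|_{L^2\to L^2}>C'k^{d-1}\}$ has infinite measure for every $C'$.
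\item[(b)] For each $k$ there are an obstacle, a random medium, and a deterministic $f\ne0$ such that $\PP(\Nk{Sf}\ge ck^{(d-1)/2}\|f\|)\ge1/2$.
\end{enumerate}
\end{theorem}

Thus none of the powers of $k$ in \eqref{eq:t1}--\eqref{eq:t3} and \eqref{eq:most} can be lowered. In (a), $\EE\Nk{Sf_k}^p$ grows exponentially for every $p>1$. So without a restriction on trapping, \eqref{eq:PS} fails even if $C$ is replaced by a power of $k$.

\subsection{Random fields satisfying Conditions \ref{c2} and \ref{c3}}\label{sec:ex}
Let $\cO$ be arbitrary. Fix $\zeta\in C_c^2(B_R)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\cO$. Like every nonnegative $C^2_c$ function, it satisfies $|\nabla\zeta|\le C\zeta^{1/2}$. Constants in this subsection may depend on $\zeta$, and in Lemma \ref{lem:fields} on the law of the fields, but not on $k$.

\begin{lemma}[Tapered media satisfy Condition \ref{c3}]\label{lem:taper}
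Let $\Theta\ge1$. Suppose that, in $\{\zeta<1/2\}$, $A$ and $n$ are locally Lipschitz and
\[
|A-I|+|n-1|\le\Theta\zeta,\qquad|\nabla A|+|\nabla n|\le\Theta\zeta^{1/2}.
\]
Let $0<\eps\le c\Theta^{-2}$, $U_0=D_R\cap\{\zeta>\eps\}$, and $\Lambda\ge C/\eps$. Then \eqref{eq:c3} holds for all $k\ge k_0$, and $\zeta>\eps/2$ on $U_2$.
\end{lemma}

\begin{proof}
Let $b(t)=\min\{1,(2-t)_+\}$, $\tilde A=I+b(\zeta/\eps)(A-I)$, and $\tilde n=1+b(\zeta/\eps)(n-1)$. These differ from $(I,1)$ by at most $C\Theta\eps^{1/2}$ in $W^{1,\infty}$. For small $c$ they therefore lie between $1/2$ and $2$ and satisfy \eqref{eq:NT} with $\mu_1=\mu_2=1/2$. By \cite[Theorem 2.5]{GPS}, the solution operator for such coefficients and no obstacle has norm at most $C(R,k_0)$. By \eqref{eq:inv} below, $\|\tilde\cA^{-1}\|\le Ck$.

If $v\in X$ vanishes on $U_0$ and $w\in H^1(B_R)$, then $b(4\zeta)w\in X$ and $\tilde a(v,w)=a(v,b(4\zeta)w)$. This gives \eqref{eq:c3}. The last claim holds because $\zeta$ is Lipschitz.
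\end{proof}

Call a random element $\xi$ of $C^1(\overline{B_R};\R)$ \emph{nondegenerate} if there is no probability measure $\mu$ on $\overline{B_R}$ for which $\int\xi\,d\mu$ is almost surely constant. An everywhere positive covariance function is sufficient.

\begin{lemma}[Series expansions and lognormal fields]\label{lem:fields}
Let $\xi$ be nondegenerate and independent of $(A,f)$. Let $A$ satisfy the bounds in Condition \ref{c1} and Lemma \ref{lem:taper} with deterministic constants.
\begin{enumerate}
\item[(a)] Let $\xi=\xi_0+\sum_{j\ge1}Z_j\xi_j$, with $Z_j$ independent and uniform on $(-1/2,1/2)$ and $\sum\|\xi_j\|_{C^1}<\infty$. If $n=1+\zeta\xi$ has a positive deterministic lower bound, then Conditions \ref{c1}, \ref{c2}, and \ref{c3} hold with $\Lambda$ independent of $k$, and $f$ is $\cG$-measurable.
\item[(b)] Let $\xi$ be Gaussian and $n=\exp(\zeta\xi)$. Then \eqref{eq:t1}--\eqref{eq:pw1} hold with constants independent of $k$, where $U_1$ is replaced by any fixed compact subset of $\{\zeta>0\}$.
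\end{enumerate}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, a subspace of $C(\overline{B_R};\R)$ either contains a strictly positive function or is annihilated by a probability measure.

(a) Nondegeneracy gives a unit vector $p\in\R^l$ with $\phi=\sum_{j=1}^lp_j\xi_j>0$. For small $r>0$ write $(Z_1,\dots,Z_l)=Z'+(y+rY)p$, with $Z'\perp p$, $y\in2r\mathbb Z$, and $|Y|<1$ almost surely. Let $\cG$ be generated by $Z'$, $y$, $(Z_j)_{j>l}$, $A$, and $f$. Put $A_z=A$ and $n_z=n+r(z-Y)\zeta\phi$, which is $\cG$-measurable. The joint density of $(Z',y,Y)$ is at most $r$. If $q$ is the density of $(Z',y)$, we may take $\rho=r/q(Z',y)$, and $\EE\rho<\infty$ since $q$ has bounded support. Lemma \ref{lem:taper} gives the remaining requirements, with alternative (n).

(b) The span of the functions $\operatorname{Cov}(\xi(\cdot),\xi(x))$ contains a positive function. Hence $\xi=\xi'+Z\phi$, with $\phi>0$ deterministic and $Z$ standard normal and independent of $\xi'$. Write $Z=y+rY$ as before, with $r=1/(2\max\phi)$. Let $\cG$ be generated by $\xi',y,A,f$, and put $n_z=n\exp(r(z-Y)\zeta\phi)$. Then $|\arg n_z|<1$, and $\Im n_z\ge\frac12|n_z|r\zeta\phi\Im z$ for $\Im z>0$. The conditional density of $Y$ is at most $Ce^{C|y|}$.

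Conditioned on $\Omega_j=\{j-1\le\|\xi'\|_{C^1}+|y|<j\}\in\cG$, the three conditions therefore hold with $\Lambda\le Ce^{Cj}$. Fernique's theorem gives $\PP(\Omega_j)\le Ce^{-cj^2}$. Our bounds are polynomial in $\Lambda$, so they can be summed over $j$.
\end{proof}

\subsection{Discussion of the main results in the context of other work}
Averaging over one monotone parameter is a classical device for random Schr\"odinger operators \cite{We,CH}. Theorem \ref{thm:gen}(a) below is a local, finite-rank form of the weak-$L^1$ estimate for dissipative operators used in \cite{AENSS}. The gain from $M^2$ to $M$ in Theorem \ref{thm:ms} resembles Kato smoothing \cite{Ka}. A Helmholtz coefficient is treated as a spectral parameter in \cite{GMS,SW}, for other purposes. The bound \eqref{eq:pw1} is a rigorous inequality in the spirit of the invariance of the mean dwell time found in the physics literature \cite{Pi}. Lower bounds from well-distributed quasimodes appear, conditionally, in \cite{LSW}. The proof of Theorem \ref{thm:wp} is a standard type of compactness argument. What we add is the reduction to $O(k^d)$ functionals with $k$-uniform constants, the resulting bounds, and the examples that match them.

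Three limitations should be noted. We do not optimise the power of $\Lambda$, so for unbounded $1/\mu_j$ in \eqref{eq:NT} our results need more moments than \cite{PS}. We do not claim that \eqref{eq:pw2}, or the logarithm in \eqref{eq:most}, is sharp. Finally, our example for \eqref{eq:most} has variable coefficients, and we do not decide whether a Dirichlet obstacle alone attains the exponent $d-1$.

\subsection{Outline of the paper}
Section \ref{sec:gen} states a general averaging theorem, and Section \ref{sec:genproof} proves it. Section \ref{sec:hh} deduces Theorems \ref{thm:wp} and \ref{thm:ms}--\ref{thm:k}. Appendix \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

\section{General results on averaging variational problems}\label{sec:gen}

\subsection{Notation and conditions}
In this section and the next, $X$ and $H$ are arbitrary complex Hilbert spaces. Let $\cB:X\to H$ be bounded, let $Q:H\to\C^N$ have norm at most one, and put $L=Q\cB$. Adjoints take values in $X^*$, so that $(\cB^*g)(w)=(g,\cB w)_H$. Let $\DD=\{|z|<2,\ \Im z>0\}$, and let $E\subset(-1,1)$ be a Borel set. We consider bounded operators $\cA_z:X\to X^*$.

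\begin{condition}[Dissipativity]\label{cD}
The map $z\mapsto\cA_z$ is norm continuous on $\DD\cup(-1,1)$, and $\Im(\cA_zv)(v)\le0$ for all $v$. On $\DD$ it is holomorphic and its values are invertible.
\end{condition}
\begin{condition}[Uniqueness given $N$ functionals]\label{cU}
For $s\in E$, $\cA_s$ is Fredholm of index zero and $\ker\cA_s\cap\ker L=\{0\}$.
\end{condition}
\begin{condition}[Bound at one complex point]\label{cB}
$\|\cB\cA_\ri^{-1}\cB^*\|\le\beta$.
\end{condition}

\subsection{The averaging theorem}
When $\cA_z$ is invertible, let $W_z=L\cA_z^{-1}L^*$, an $N\times N$ matrix. For $\tau>0$ put
\[
E_\tau=\{s\in E:\cA_s\text{ is invertible and }\|W_s\|\le\tau\}.
\]

\begin{theorem}\label{thm:gen}
Under Conditions \ref{cD}--\ref{cB}, the following hold with an absolute constant $C$, for all $\tau>0$ and $g\in H$.
\begin{enumerate}
\item[(a)] $|E\setminus E_\tau|\le CN\beta/\tau$. In particular, $\cA_s$ is invertible for almost every $s\in E$.
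\item[(b)] $\int_{E_\tau}|L\cA_s^{-1}\cB^*g|^2\,ds\le C\beta(\tau+\beta)\|g\|_H^2$.
\item[(c)] $\int_E\Im\tr W_s\,ds\le CN\beta$.
\end{enumerate}
\end{theorem}

\section{Proof of the results in Section \ref{sec:gen}}\label{sec:genproof}

\subsection{A preliminary lemma}
\begin{lemma}\label{lem:harm}
If $h\ge0$ is harmonic in $\DD$, then $\int_{-1}^1\liminf_{\eps\downarrow0}h(s+\ri\eps)\,ds\le C_0h(\ri)$, with $C_0$ absolute.
\end{lemma}
\begin{proof}
For $0<\eps<1/2$, the function $h(\cdot+\ri\eps)$ is harmonic near the closed upper half-disc of radius $3/2$. The harmonic measure of that half-disc at $\ri$ has a continuous positive density on $[-1,1]$. Hence $\int_{-1}^1h(s+\ri\eps)\,ds\le C_0h(\ri+\ri\eps)$. Now apply Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
Put $\eta=1/\tau$ and add an absorbing term: $\cA_z^\eta=\cA_z-\ri\eta L^*L$. If $\cA_z^\eta v=\cB^*g$, then testing with $v$ gives
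\begin{equation}\label{eq:pos}
\Im(\cB v,g)_H=\eta|Lv|^2-\Im(\cA_zv)(v)\ge\eta|Lv|^2 .
\end{equation}
Taking $g=0$ shows that $\ker\cA_z^\eta\subset\ker\cA_z\cap\ker L$. For $z\in\DD\cup E$, the operator $\cA_z^\eta$ is thus injective and Fredholm of index zero. Let $G_z^\eta$ be its inverse, and $W_z^\eta=LG_z^\eta L^*$. By \eqref{eq:pos}, Lemma \ref{lem:harm} applies to $h(z)=\Im(\cB G_z^\eta\cB^*g,g)_H$, which is continuous at the points of $E$. It gives
\begin{equation}\label{eq:av}
\eta\int_E|LG_s^\eta\cB^*g|^2\,ds\le C_0\,|(\cB G_\ri^\eta\cB^*g,g)_H| .
\end{equation}

If $\cA_z$ is invertible, then
\begin{equation}\label{eq:res}
G_z^\eta=\cA_z^{-1}+\ri\eta\cA_z^{-1}L^*LG_z^\eta,\qquad\text{so}\qquad
(I-\ri\eta W_z)LG_z^\eta=L\cA_z^{-1}.
\end{equation}
By \eqref{eq:pos} with $\eta=0$, we have $\Im(W_zp,p)\ge0$ for $p\in\C^N$. Hence $\Re((I-\ri\eta W_z)p,p)\ge|p|^2$, and for $F\in X^*$,
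\begin{equation}\label{eq:cmp}
|LG_z^\eta F|\le|L\cA_z^{-1}F|\le(1+\eta\|W_z\|)\,|LG_z^\eta F| .
\end{equation}
At $z=\ri$, \eqref{eq:res} and \eqref{eq:cmp} give $\|W_\ri^\eta\|\le\beta$ and $\|\cB G_\ri^\eta\cB^*\|\le\beta+\eta\beta^2$.

(a) Sum \eqref{eq:av} over $g=Q^*p$, with $p$ in an orthonormal basis of $\C^N$. This gives $\int_E\|W_s^\eta\|^2\,ds\le C_0N\beta\tau$. Therefore $\|W_s^\eta\|\le\tau/2$ outside a subset of $E$ of measure at most $4C_0N\beta/\tau$. For such $s$, the equation $\cA_sv=L^*p$ implies $Lv=W_s^\eta(p-\ri\eta Lv)$, and hence $|Lv|\le\tau|p|$. The case $p=0$ and Condition \ref{cU} show that $\cA_s$ is invertible. The general case then shows that $s\in E_\tau$.

(b) On $E_\tau$, \eqref{eq:cmp} gives $|L\cA_s^{-1}\cB^*g|\le2|LG_s^\eta\cB^*g|$. By \eqref{eq:av}, the integral is at most $4C_0\tau(\beta+\beta^2/\tau)\|g\|_H^2$.

(c) Apply Lemma \ref{lem:harm} to $\Im\tr W_z$. By (a), this function is continuous at almost every point of $E$. \qed

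\section{Proofs of Theorems \ref{thm:wp} and \ref{thm:ms}--\ref{thm:k}}\label{sec:hh}

\subsection{Placing the Helmholtz problem into the framework of Section \ref{sec:gen}}
We begin with three standard facts. First, \eqref{eq:T} gives the G\aa rding inequality
\begin{equation}\label{eq:gar}
\Re a(v,v)\ge\Lambda^{-1}\Nk v^2-2\Lambda k^2\|v\|^2 ,
\end{equation}
so $\cA$ is Fredholm of index zero. Second, by \eqref{eq:gar} the equation $(\cA+2\Lambda k^2)v_0=F$ has a solution with $\Nk{v_0}\le\Lambda\|F\|_*$. Since $\cA^{-1}F=v_0+2\Lambda k^2Sv_0$,
\begin{equation}\label{eq:inv}
\|\cA^{-1}\|_{X^*\to X}\lesssim1+k\|S\| .
\end{equation}
Third, $a(v,\bar w)=a(w,\bar v)$, and so $\int(Sf)g=\int f(Sg)$.

Now assume Conditions \ref{c1}, \ref{c2}, and \ref{c3}. Write $a_z,\cA_z,S_z$ for the objects with coefficients $(A_z,n_z)$. Then \eqref{eq:gar} also holds for $a_z$, and Cauchy's estimates give
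\begin{equation}\label{eq:lip}
\|\cA_z-\cA_{z'}\|\lesssim|z-z'|\qquad\text{for }|z|,|z'|\le3/2 .
\end{equation}
Let $E=E(\omega)$ be the set of $s\in(-1,1)$ for which $\cA_s(\omega)$ satisfies \eqref{eq:c3}. The map $(\omega,s)\mapsto\cA_s(\omega)$ is strongly $\cG$-measurable in $\omega$ and continuous in $s$, hence jointly measurable. The operators satisfying \eqref{eq:c3} form a closed set, and $Y\in E$ almost surely. Thus, for every $\Phi(\omega,s)\ge0$ measurable for the product of $\cG$ and the Borel $\sigma$-algebra,
\begin{equation}\label{eq:transfer}
\EE\,\Phi(\cdot,Y)\le\EE\Big(\rho\int_E\Phi(\cdot,s)\,ds\Big).
\end{equation}
It therefore suffices to fix $\omega$ with $E\ne\emptyset$ and to estimate integrals over $E$.

Define the Lipschitz cut-offs
\[
\chi_j(x)=\min\big\{1,\big(j+3-3\Lambda\dist(x,U_0)\big)_+\big\},\qquad j=1,2,3 .
\]
Then $\chi_1=1$ on $U_1$, $\chi_{j+1}=1$ on the support of $\chi_j$, and $\chi_3=0$ on $D_R\setminus U_2$. By Condition \ref{c2}(iv), each $\chi_j$ is constant on $\Gamma_R$, and so commutes with $T$. Multiplication by $\chi_j$ has norm $\lesssim1$ on $X$ and on $X^*$.

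Take a real orthonormal basis of Neumann eigenfunctions of $B_R$. Let $\Pi:L^2(B_R)\to\C^N$ list the coefficients belonging to the eigenvalues at most $\kappa^2$, where $\kappa$ is chosen in Lemma \ref{lem:obs}. Weyl's law gives $N\le C(1+\kappa)^d$, and
\begin{equation}\label{eq:poin}
\|w\|\le|\Pi w|+\kappa^{-1}\|\nabla w\|\qquad\text{for }w\in H^1(B_R).
\end{equation}
We set $H=L^2(B_R)$, $\cB v=k\chi_3v$, and $Q=\Pi$, so that $Lv=k\Pi(\chi_3v)$.

\subsection{Verifying the general conditions}

\begin{lemma}[$O(k^d)$ functionals control the solution]\label{lem:obs}
One can choose $\kappa\lesssim k$, so that $N\lesssim k^d$, such that for $s\in E$, $v\in X$, and $F=\cA_sv$,
\begin{equation}\label{eq:obs}
\Nk v\lesssim|Lv|+\|F\|_*+k\|(1-\chi_1)F\|_*\lesssim|Lv|+k\|F\|_* .
\end{equation}
In particular, Condition \ref{cU} holds. Moreover,
\begin{equation}\label{eq:obs2}
\Nk v\lesssim k\|v\|_{L^2(U_1)}+k\|F\|_* .
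\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\Re a_s(\chi_2v,\chi_2v)=\Re F(\chi_2^2v)+\int|v|^2A_s\nabla\chi_2\cdot\nabla\chi_2 .
\]
With \eqref{eq:gar}, this gives $\Nk{\chi_2v}\lesssim k\|\chi_3v\|+\|F\|_*$. Next, for $w\in X$,
\[
a_s((1-\chi_1)v,w)=F((1-\chi_1)w)-\int vA_s\nabla\chi_1\cdot\nabla\bar w+\int\bar wA_s\nabla v\cdot\nabla\chi_1 .
\]
Both integrals are $\lesssim k^{-1}\Nk{\chi_2v}\Nk w$. Since $(1-\chi_1)v$ vanishes on $U_0$, \eqref{eq:c3} gives
\[
\Nk{(1-\chi_1)v}\lesssim k\|(1-\chi_1)F\|_*+\Nk{\chi_2v}.
\]
Also $\Nk{\chi_1v}\lesssim\Nk{\chi_2v}$. Therefore
\begin{equation}\label{eq:obs3}
\Nk v\lesssim k\|\chi_3v\|+\|F\|_*+k\|(1-\chi_1)F\|_* .
\end{equation}
By \eqref{eq:poin}, $k\|\chi_3v\|\le|Lv|+(k/\kappa)\Nk{\chi_3v}$. Taking $\kappa=C\Lambda^mk$ with $C,m$ large, we absorb the last term and obtain \eqref{eq:obs}.

The proof of \eqref{eq:obs3} also works with $j+3$ replaced by $j$ in the definition of $\chi_j$. Those cut-offs vanish on $D_R\setminus U_1$, which gives \eqref{eq:obs2}.
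\end{proof}

\begin{lemma}[Complex parameters absorb]\label{lem:damp}
If $z\in\DD$ and $\cA_zv=g\in L^2(D_R)$, then
\begin{equation}\label{eq:damp}
k^2\|\chi_3v\|^2\lesssim(\Im z)^{-1}\int|g||v| .
\end{equation}
Conditions \ref{cD} and \ref{cB} hold, with $\beta\lesssim1$.
\end{lemma}

\begin{proof}
All three terms on the right of
\[
-\Im a_z(v,v)=\int(-\Im A_z)\nabla v\cdot\nabla\bar v+k^2\int\Im n_z\,|v|^2+\Im\langle Tv,v\rangle
\]
are nonnegative, and their sum is at most $\int|g||v|$. In case (n) this proves \eqref{eq:damp}. In case (A) it gives $\|\nabla v\|_{L^2(U_2)}^2\lesssim(\Im z)^{-1}\int|g||v|$. In that case $\chi_3=0$ on $\Gamma_R$. Testing with $\chi_3^2v$ and taking real parts gives
\[
k^2\|\chi_3v\|^2\lesssim\|\nabla v\|_{L^2(U_2)}^2+\|\nabla v\|_{L^2(U_2)}\|\chi_3v\|+\int|g||v| ,
\]
and \eqref{eq:damp} follows.

For invertibility it suffices to prove injectivity. Let $\cA_{z_0}v=0$ with $z_0\in\DD$. Then $\chi_3v=0$ by \eqref{eq:damp}. The nonpositive harmonic function $z\mapsto\Im a_z(v,v)$ vanishes at $z_0$, and hence on $\DD$. The Cauchy--Schwarz inequality for the semidefinite imaginary part of $a_z$ then gives $a_z(v,w)=\overline{a_z(w,v)}$ for all $w$. One side is holomorphic in $z$ and the other antiholomorphic, so both are constant, and thus zero. By continuity, $\cA_sv=0$ for $s\in E$. Now \eqref{eq:c3} gives $v=0$.

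Finally, if $\cA_\ri v=\cB^*g=k\chi_3g$, then \eqref{eq:damp} gives $\|\cB v\|^2\lesssim\|g\|\|\cB v\|$. So $\beta\lesssim1$.
\end{proof}

\begin{lemma}[Averaged bounds]\label{lem:av}
For $\tau>0$ and $f\in L^2(D_R)$,
\begin{align}
|E\setminus E_\tau|&\lesssim k^d/\tau,\qquad\text{and}\qquad\|S_s\|\lesssim1+\tau/k\quad\text{for }s\in E_\tau,\label{eq:a1}\\
\int_{E_\tau}\Nk{S_sf}^2\,ds&\lesssim(1+\tau/k)\|f\|^2,\label{eq:a2}\\
\int_{E_\tau}\Nk{S_sf}^2\,ds&\lesssim(1+\tau)k^{-2}\|f\|^2\qquad\text{if $f$ vanishes outside $U_1$}.\label{eq:a3}
\end{align}
\end{lemma}

\begin{proof}
The measure bound is Theorem \ref{thm:gen}(a). For $p\in\C^N$, $L^*p$ is an $L^2$ function of norm at most $k|p|$. So \eqref{eq:obs} gives $\Nk{S_sL^*p}\lesssim(\tau+k)|p|$ for $s\in E_\tau$. Since the eigenfunctions are real, symmetry gives
\[
|p\cdot LS_sf|=\Big|\int f\,S_sL^*p\Big|\lesssim(1+\tau/k)|p|\|f\| .
\]
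Applying \eqref{eq:obs} to $S_sf$ completes the proof of \eqref{eq:a1}.

If $f$ vanishes outside $U_1$, then $f=\cB^*(f/k)$ and $(1-\chi_1)f=0$. Thus \eqref{eq:a3} follows from Theorem \ref{thm:gen}(b) and the first inequality in \eqref{eq:obs}.

For \eqref{eq:a2} we average over shorter intervals. Let $s_0\in E$, $0<r\le1/2$, and $\cA_{s_0+\ri r}v=g\in L^2$. By \eqref{eq:obs}, \eqref{eq:lip}, and \eqref{eq:damp},
\[
\Nk v\lesssim\big((kr)^{-1}\|g\|\Nk v\big)^{1/2}+\|g\|+kr\Nk v .
\]
Choose $r=(C\Lambda^mk)^{-1}$ so that the last term can be absorbed. Then $\Nk v\lesssim\|g\|$.

Apply Theorem \ref{thm:gen}(b) to the family $z\mapsto\cA_{s_0+rz}$, with $\cB$ replaced by $v\mapsto kv$ and $Q$ by $w\mapsto\Pi(\chi_3w)$. This leaves $L$ unchanged, and the bound just proved gives $\beta\lesssim k$. With $g=f/k$ we obtain
\[
\int_{E_\tau\cap(s_0-r,s_0+r)}|LS_sf|^2\,ds\lesssim r(1+\tau/k)\|f\|^2 .
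\]
At most $3/r$ such intervals cover $E$: take a maximal $r$-separated set of centres in $E$. Summing and using \eqref{eq:obs} proves \eqref{eq:a2}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Consider all deterministic $(A,n)$ satisfying the stated bounds. If $\cA v=0$, then $\Im\langle Tv,v\rangle=0$, so the outgoing extension of $v$ vanishes outside $B_R$ by Rellich's lemma. A solution on a connected open set that vanishes on an open subset is zero. This holds for bounded $n$ when $A$ is locally Lipschitz \cite{GL}, and when $d=2$ and $A$ is bounded, measurable, and elliptic \cite{Al}. Hence $v=0$, and $\cA$ is invertible.

Suppose that $\|S\|$ is unbounded on this class, with $k$ fixed. Then there are $(A_j,n_j)$ and $v_j$ with $\Nk{v_j}=1$ and $\cA_jv_j\to0$ in $L^2$. Along a subsequence, $v_j\to v$ weakly in $X$ and strongly in $L^2$, and $n_j\to n$ weak-$*$ in $L^\infty$. By \eqref{eq:gar}, $v\ne0$.

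Along a further subsequence, $A_j\nabla v_j\rightharpoonup A\nabla v$ in $L^2$ for some $A$ in the class. For $d=3$ this follows from the Arzel\`a--Ascoli theorem. For $d=2$ it is the compactness theorem for H-convergence \cite{MT}, which gives this conclusion whenever $v_j\rightharpoonup v$ in $H^1$ and $\nabla\cdot(A_j\nabla v_j)$ is bounded in $L^2$. In the limit $\cA v=0$, a contradiction. Thus $M<\infty$.

Since inversion is continuous, $u=Sf$ is measurable, and $\Nk u\le M\|f\|$. It is therefore the unique solution of Problems \ref{p1} and \ref{p2}, and it solves Problem \ref{p3}. Conversely, as in \cite{PS}, test Problem \ref{p3} with $1_{\Omega'}w$, for $\Omega'\in\mathcal F$ and $w$ in a countable dense subset of $X$. This gives $\cA u=f$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ms}]
(a) Since $\|W_s\|\le k\|S_s\|$, we have $Y\in E_{kM}$ almost surely. Combine \eqref{eq:transfer} with \eqref{eq:a2} and \eqref{eq:a3} for $\tau=kM$.

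(b) With positive probability, $s_0=Y(\omega)$ lies in $E$ and $\|S_{s_0}\|>M'$. For such $\omega$, choose $w=S_{s_0}g$ with $\Nk w=1$ and $\|g\|<1/M'$. Put $f_0=\bar w1_{U_1}$. If $M_0$ is large enough, then $kM'\ge1$, and \eqref{eq:obs2} gives $\|f_0\|\gtrsim1/k$. For $v=S_sf_0$, symmetry and \eqref{eq:lip} give
\[
\|f_0\|^2=a_s(v,\bar w)=\int gv+(a_s-a_{s_0})(w,\bar v)\lesssim\Big(\frac1{kM'}+|s-s_0|\Big)\Nk v .
\]
So $\Nk{S_sf_0}\gtrsim M'\|f_0\|$ when $|s-s_0|\le1/(kM')$, and
\begin{equation}\label{eq:low}
\int_{-1}^1\Nk{S_sf_0}^2\,ds\gtrsim\frac{M'}k\|f_0\|^2 .
\end{equation}
By Fatou's lemma, after halving the constant we may take $f_0$ from a fixed countable dense subset of $L^2(U_1)\setminus\{0\}$. For one such $f_0$, the event $\Omega'\in\cG$ on which \eqref{eq:low} holds has positive probability. Take $f=1_{\Omega'}f_0$ and use the lower bound on the density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
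Almost-sure invertibility follows from \eqref{eq:a1} and \eqref{eq:transfer}. For \eqref{eq:t1} we may assume $t\ge C\Lambda^m$, since otherwise the bound is trivial. By \eqref{eq:a1}, there is $\tau\gtrsim kt$ with $\|S_s\|\le t$ on $E_\tau$, and $|E\setminus E_\tau|\lesssim k^{d-1}/t$. Now use \eqref{eq:transfer} and $\EE\rho\le\Lambda$.

By Lemma \ref{lem:av} and Chebyshev's inequality, the measure of $\{s\in E:\Nk{S_sf}>t\|f\|\}$ is
\[
\lesssim\frac{k^d}\tau+\frac{1+\tau/k}{t^2}\quad\text{in general},\qquad
\lesssim\frac{k^d}\tau+\frac{1+\tau}{k^2t^2}\quad\text{if $f$ vanishes outside $U_1$}.
\]
We may again assume $t\ge1$. Taking $\tau=k^{(d+1)/2}t$ in the first case and $\tau=k^{d/2+1}t$ in the second gives \eqref{eq:t2} and \eqref{eq:t3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pw}]
We first show that
\begin{equation}\label{eq:flux}
\int_{\mathbb S^{d-1}}|F_\theta(w)|^2\,d\theta=4(2\pi)^{d-1}k^{2-d}\,\Im\langle Tw,w\rangle .
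\end{equation}
Let $\mathsf Y_{lj}$ be real orthonormal spherical harmonics, and $\nu=l+d/2-1$. Then
\[
e_\theta(x)=(2\pi)^{d/2}\sum_{l,j}\ri^l(k|x|)^{1-d/2}J_\nu(k|x|)\,\mathsf Y_{lj}(x/|x|)\,\mathsf Y_{lj}(\theta).
\]
On harmonics of degree $l$, $T$ is multiplication by $kH_\nu'(kR)/H_\nu(kR)+(1-d/2)/R$, where $H_\nu=H_\nu^{(1)}$. We use the Wronskian $J_\nu H_\nu'-J_\nu'H_\nu=2\ri/(\pi kR)$ at $kR$. It shows that this multiplier has imaginary part $2/(\pi R|H_\nu(kR)|^2)$. It also shows that the coefficient of $\mathsf Y_{lj}(x/R)\mathsf Y_{lj}(\theta)$ in $(\partial_r-T)e_\theta$ has modulus $(2\pi)^{d/2}(kR)^{1-d/2}\,2/(\pi R|H_\nu(kR)|)$. Parseval's identity gives \eqref{eq:flux}.

Let $s\in E$ with $\cA_s$ invertible, and let $u_\theta=\cA_s^{-1}F_\theta$. For $p\in\C^N$, define $w$ by $a_s(v,w)=(Lv,p)$ for all $v\in X$. Taking $v=u_\theta$ gives $F_\theta(w)=(Lu_\theta,p)$. Taking $v=\cA_s^{-1}L^*p$ gives $(p,Lw)=(W_sp,p)$. Hence
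\[
\Im\langle Tw,w\rangle=-\Im a_s(w,w)=-\Im(Lw,p)=\Im(W_sp,p).
\]
Summing \eqref{eq:flux} over an orthonormal basis of vectors $p$, we obtain
\begin{equation}\label{eq:trace}
\int_{\mathbb S^{d-1}}|Lu_\theta|^2\,d\theta=4(2\pi)^{d-1}k^{2-d}\,\Im\tr W_s .
\end{equation}

Next, we claim that $\Nk{u_\theta}\lesssim|Lu_\theta|+k$. Suppose first that $\Gamma_R\subset\overline{U_0}$. Then $(1-\chi_1)F_\theta=0$, and $\|F_\theta\|_*\lesssim k$ by Green's identity on $B_R$ and \eqref{eq:T}. So the claim follows from \eqref{eq:obs}. Otherwise, take a smooth radial $\vartheta$ that equals one near $\Gamma_R$ and vanishes in $B_R$ outside the collar, with $\|\vartheta\|_{C^2}\lesssim1$. Then $\cA_s(u_\theta-\vartheta e_\theta)=(\Delta+k^2)(\vartheta e_\theta)$ has $L^2$ norm $\lesssim k$. The claim follows by applying \eqref{eq:obs} to $u_\theta-\vartheta e_\theta$.

The claim, \eqref{eq:trace}, and Theorem \ref{thm:gen}(c) give
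\[
\int_E\int_{\mathbb S^{d-1}}\Nk{u_\theta}^2\,d\theta\,ds\lesssim k^{2-d}N+k^2\lesssim k^2 .
\]
By \eqref{eq:transfer}, this proves \eqref{eq:pw1}.

For \eqref{eq:pw2}, assume $M<\infty$. Define $\tilde F_\theta$ by replacing $e_\theta$ in $F_\theta$ with $\sum_{j\le l}(\ri k\theta\cdot x)^j/j!$. For $l\ge Ck$, Taylor's theorem and \eqref{eq:T} give $\|F_\theta-\tilde F_\theta\|_*\lesssim k^22^{-l}$. Put $\tilde u_\theta=\cA^{-1}\tilde F_\theta$. By \eqref{eq:inv}, there is $l\lesssim k+\log(1+M)$ with $\Nk{u_\theta-\tilde u_\theta}\lesssim k$ for all $\theta$, almost surely. The function $\tilde u_\theta$ is an $X$-valued polynomial in $\theta$ of degree at most $l$. The addition theorem for spherical harmonics therefore gives $\sup_\theta\Nk{\tilde u_\theta}^2\le Cl^{d-1}\int\Nk{\tilde u_\theta}^2\,d\theta$. Now apply \eqref{eq:pw1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
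Let $\cA_z$ be the operator with coefficients $(A,n)$ and wavenumber $k_z=K(3+z)/2$, and give $X$ the norm $\|\cdot\|_{1,K}$. The map $T$ is holomorphic in $k$ near $\{\Re k>0,\ \Im k\ge0\}$, because the outgoing Dirichlet resolvent outside a ball continues meromorphically and has no poles there \cite[Chapter 4]{DZ}. For $z\in\DD$, extend $v\in X$ outside $B_R$ as the decaying solution with the same trace. Then
\[
a_z(v,v)=\int_{D_+}A\nabla v\cdot\nabla\bar v-k_z^2\int_{D_+}n|v|^2,\qquad\Im k_z^2>0 .
\]
So $\Im a_z(v,v)\le0$ and $|a_z(v,v)|\ge c(z)\|v\|_{1,K}^2$ with $c(z)>0$. This proves Condition \ref{cD}.

Take $E=(-1,1)$, $U_0=D_R$, $\chi_j=1$, and $\cB v=Kv$. Since $\Im k_\ri^2=3K^2/2$, the same identity gives Condition \ref{cB} with $\beta\lesssim1$. For real $s$, \eqref{eq:gar} and \eqref{eq:poin} give $\|v\|_{1,K}\lesssim|Lv|+\|\cA_sv\|_*$ with $N\lesssim K^d$. This is \eqref{eq:obs}, and it implies Condition \ref{cU}.

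The proofs of \eqref{eq:t1}, \eqref{eq:t3}, and \eqref{eq:pw1} use only Theorem \ref{thm:gen}, \eqref{eq:obs}, and identities at a single real $s$. They therefore apply here, and $dk=K\,ds/2$ gives the first three bounds. For \eqref{eq:most}, apply the first bound with $K=2^jk_0$ and $t=C\Lambda^m\delta^{-1}(1+j)^2K^d$ for $j\ge0$. Let $J$ be the union of the exceptional sets, and use $\|S\|_{L^2\to L^2}\le\|S\|/k$.
\end{proof}

\appendix
\section{Sharpness of the bounds: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
In both examples $Y$ is uniform on $(-1,1)$ and $\cG$ is trivial. Constants are independent of $k$.

\subsection{A smooth medium with well-separated quasimodes}
\paragraph{The model}
If $d=2$, let $\alpha_1=\sqrt2$ and $\mathcal I=(-\pi/2,\pi/2)$. If $d=3$, let $(\alpha_1,\alpha_2)=(2^{1/3},2^{2/3})$ and $\mathcal I=(0,\pi/2)$. On $\mathcal I\times(\R/2\pi\mathbb Z)^{d-1}$ consider the metric
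\[
h=dr^2+\alpha_1^{-2}\cos^2r\,d\varphi_1^2+\alpha_2^{-2}\sin^2r\,d\varphi_2^2 .
\]
Here and below, terms with index $2$ are omitted if $d=2$. For integers $j\ge0$ and $l_i\ge1$, put $b_i=\alpha_il_i$ and $\nu=2j+\sum b_i$. In terms of Jacobi polynomials, let
\[
y=\cos^{b_1}\!r\;P_j^{(-1/2,b_1)}(\cos2r)\quad(d=2),\qquad
y=\cos^{b_1}\!r\,\sin^{b_2}\!r\;P_j^{(b_2,b_1)}(\cos2r)\quad(d=3).
\]
As for the round sphere, Jacobi's equation shows that $y(r)\cos(l\cdot\varphi)$ is an eigenfunction of $-\Delta_h$ with eigenvalue $\lambda_\nu=\nu(\nu+d-1)$. These eigenfunctions are mutually orthogonal. Since $1$ and the $\alpha_i$ are rationally independent, $\nu$ determines $(j,l)$.

Keep the indices with $b_i\ge\nu/10$ for all $i$ and $|\lambda_\nu/k^2-1|\le1/8$. There are $N_k\asymp k^d$ of them. For two of them, $\nu-\nu'$ is a nonzero algebraic integer in $\mathbb Q(2^{1/d})$, and its conjugates are $O(k)$. Its norm has modulus at least one, so $|\nu-\nu'|\ge ck^{1-d}$. Hence the points
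\[
s_\nu=4(\lambda_\nu/k^2-1)\in[-1/2,1/2]
\]
are $ck^{-d}$-separated.

The potential $V=b_1^2/\cos^2r+b_2^2/\sin^2r$ in the equation for $y$ is at least $2\lambda_\nu$ outside a fixed compact interval $\mathcal I_0\subset\mathcal I$. Let $\psi=\frac12\lambda_\nu^{1/2}\dist(r,\mathcal I_0)$. Testing that equation with $e^{2\psi}y$ gives Agmon's identity
\[
\int\Big(|(e^\psi y)'|^2+(V-\lambda_\nu-|\psi'|^2)e^{2\psi}y^2\Big)\,d\mathrm{vol}_h=0 .
\]
So, at any fixed positive distance from $\mathcal I_0$, the $L^2$ norms of $y$ and $y'$ are $O(e^{-ck})\|y\|$. Fix a compact interval $\mathcal I_1\subset\mathcal I$ with $\mathcal I_0$ in its interior. Let $\phi_\nu$ be the normalised eigenfunction multiplied by a fixed smooth cut-off that equals one near $\mathcal I_0$ and is supported in the interior of $\mathcal I_1$.

\paragraph{The medium}
Let $R=2$, and embed $\mathcal I_1\times(\R/2\pi\mathbb Z)^{d-1}$ smoothly in $B_1$, as an annulus or a thickened torus. Choose smooth positive $A$ and $n_0$ that equal $\sqrt{\det h}\,h^{-1}$ and $\sqrt{\det h}$ there, in Cartesian coordinates, and that equal $I$ and $1$ outside $B_1$. Take $\zeta\in C_c^\infty(B_2;[0,1])$ equal to one on $B_1$, and put
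\[
n=n_0(1+Y\zeta/4).
\]
By Lemma \ref{lem:taper}, the three conditions hold with $B_1\subset U_0$. By construction,
\[
\int n_0\phi_\nu\phi_{\nu'}=\delta_{\nu\nu'}+O(e^{-ck}),\qquad
\cA_s\phi_\nu=\tfrac14k^2(s_\nu-s)n_0\phi_\nu+O_{L^2}(e^{-ck}).
\]
Symmetry gives $\int f\phi_\nu=\int(S_sf)(\cA_s\phi_\nu)$, and therefore
\begin{equation}\label{eq:qm}
\|S_sf\|\ge\frac{c\,|\int f\phi_\nu|}{k^2|s-s_\nu|+e^{-ck}} .
\end{equation}

\paragraph{Proof of Theorem \ref{thm:sharp}(a)}
Let $c'>0$ be small and $t\le e^{c'k}$. Taking $f=n_0\phi_\nu$ in \eqref{eq:qm} shows that $\|S_s\|>t$ for $|s-s_\nu|<c'/(kt)$. These intervals are disjoint if $t\ge k^{d-1}$, and their total length is then $\asymp k^{d-1}/t$.

Next let $f_k$ be the normalisation of $n_0\sum_\nu\phi_\nu$. Then $|\int f_k\phi_\nu|\ge ck^{-d/2}$ for every $\nu$. So $\Nk{S_sf_k}>t$ for $|s-s_\nu|<c'k^{-1-d/2}/t$. These intervals are disjoint if $t\ge k^{d/2-1}$, and their total length is then $\asymp k^{d/2-1}/t$.

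Finally take the realisation $Y=0$ and vary $k$. For large $K$, the same construction gives $\asymp K^d$ points $\lambda_\nu^{1/2}\in[K,2K]$ that are $cK^{1-d}$-separated. For $k\in[K,2K]$ it gives
\[
\|S\|_{L^2\to L^2}\ge c\big(|k^2-\lambda_\nu|+e^{-cK}\big)^{-1}.
\]
This exceeds $C'k^{d-1}$ within distance $c'K^{-d}/C'$ of each point. Every large dyadic interval thus contributes measure at least $c/C'$. \qed

\begin{remark}[The hypotheses cannot simply be dropped]
If $A$ is also multiplied by $1+Y\zeta/4$, the medium is still random throughout the trapping region, but $\Im A_z$ has the wrong sign. For $k^2=\lambda_\nu$, the function $\phi_\nu$ is then a quasimode for every $Y$, and $\|S\|\ge e^{ck}$ almost surely. So the sign requirement in Condition \ref{c2} cannot be omitted. The deterministic medium $(A,n_0)$ with $U_0=\emptyset$ shows the same for Condition \ref{c3}.
\end{remark}

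\subsection{A long waveguide}
\paragraph{The medium}
Let $\Sigma\subset\R^{d-1}$ be the ball, of radius $r_k\asymp1/k$, whose first Dirichlet eigenvalue is $k^2$. Let $e$ be the normalised first eigenfunction. The second eigenvalue exceeds $2k^2$.

Let $R=10$. Take a smooth curve with arclength $\sigma\in[-10,\ell]$ that follows the $x_1$-axis, with $x_1=\sigma$, for $\sigma\le5$, and then winds back and forth in $B_8\setminus B_4$. With strands spaced by a large fixed multiple of $r_k$, we can arrange that $\ell\asymp k^{d-1}$, that the curvature is at most $1/(4r_k)$, and that the tube of radius $2r_k$ is embedded. A parallel normal frame gives coordinates $\Psi:(-10,\ell)\times\Sigma\to\R^d$ with $|D\Psi|,|D\Psi^{-1}|\le2$. Let $\cO$ be $\overline{B_9}$ with the image of $\Psi$ removed.

Put $q(\sigma)=\frac32+\frac14Y1_{\{|\sigma|>1\}}$. In the tube let $A=D\Psi D\Psi^T/|\det D\Psi|$ and $n=q/|\det D\Psi|$, so that the operator becomes $\Delta+k^2q$ in the coordinates $\Psi$. Elsewhere in $D_R$ let $A=I$ and $n=\frac32+\frac14Y$. Let $U_0$ be $D_R$ without the section $|\sigma|\le2$ of the tube. Conditions \ref{c1} and \ref{c2} hold with a fixed $\Lambda$.

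To check Condition \ref{c3}, let $v$ vanish on $U_0$. Write $v=v_1(\sigma)e+v^\perp$, with $v^\perp$ orthogonal to $e$ on each cross-section. Since $q\le7/4$, we have $a(v,v^\perp)\ge c\Nk{v^\perp}^2$, so $\Nk{v^\perp}\le C\|\cA v\|_*$. Next solve
\[
y''+k^2(q-1)y=-k^2v_1\quad\text{on }(-3,3),\qquad y(-3)=y'(-3)=0 .
\]
The coefficient $q-1\in[1/4,3/4]$ is constant apart from two jumps, so $|y'|+k|y|\le Ck^2\|v_1\|$. Let $w$ be $ye$ times a fixed cut-off in $C_c^\infty(-3,3)$ that equals one on $[-2,2]$. Then $a(v,w)=k^2\|v_1\|^2$ and $\Nk w\le Ck^2\|v_1\|$. Hence $\|v_1\|\le C\|\cA v\|_*$, and \eqref{eq:gar} gives \eqref{eq:c3}.

\paragraph{Proof of Theorem \ref{thm:sharp}(b)}
Let $y$ be a nonzero real solution of $y''+k^2(q-1)y=0$ on $(-1,\ell)$ with $y(\ell)=0$. On $(-1,1)$ we have $y=c_1y_1+c_2y_2$, where $y_1=\cos(k\sigma/\sqrt2)$ and $y_2=\sin(k\sigma/\sqrt2)$. Normalise so that $c_1^2+c_2^2=1$. Then $|y'|^2+k^2y^2\asymp k^2$ on all of $(-1,\ell)$.

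Fix a smooth $\vartheta(\sigma)$ that equals $0$ for $\sigma\le-1/2$ and $1$ for $\sigma\ge1/2$. Then $w=\vartheta ye$, extended by zero, lies in $X$, and
\[
\Nk w\ge ck\sqrt\ell,\qquad\cA w=c_1f_1+c_2f_2,\qquad f_i=-(2\vartheta'y_i'+\vartheta''y_i)e .
\]
The $f_i$ are deterministic, with $\|f_i\|\le Ck$. By Theorem \ref{thm:tail}, $\cA$ is almost surely invertible, so $\max_i\Nk{Sf_i}\ge ck\sqrt\ell$ almost surely. For one value of $i$, the inequality $\Nk{Sf_i}\ge c\sqrt\ell\,\|f_i\|$ thus holds with probability at least $1/2$. Since $\ell\asymp k^{d-1}$, this completes the proof. \qed

\end{document}
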